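# Short proofs for online network design with delays and Poisson arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Ren and Liu proved constant ratios of expectations for three online problems with additive delay and Poisson arrivals of known rates. Their bounds are 27.249 for metric facility location, 24.326 for online service on trees, and 94.415 for multi-root aggregation on trees, the last with polynomial-time preprocessing. We derive all three results from four elementary lemmas and improve the constants to 18, 20 and 60. The proofs are self-contained and use neither linear programming nor computer verification.

## 1. Introduction

### 1.1 The problems

There is a finite set of locations. Requests arrive at location $x$ as a Poisson process of known rate $\lambda_x\ge0$, independently for different locations. We assume that the total rate is positive. A request that arrives at time $a$ and is served at time $t\ge a$ pays the waiting cost $t-a$. Services and moves take no time, and an arrival is observed before any action taken at the same instant. The objective is total waiting plus one of the following spatial costs.

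* **Facility location.** The locations and a nonempty set $F$ of facilities lie in a finite metric $d$. A service opens one facility $f$ at cost $c_f\ge0$ and pays $d(x,f)$ for each request it serves at $x$. The facility then closes.
* **Online service on a tree.** A server starts at a given vertex of a tree with nonnegative edge lengths. It serves requests by visiting them and pays the distance it travels.
* **Multi-root aggregation on a tree.** A tree with nonnegative edge lengths has a nonempty set $F$ of available roots, which we call *depots*. A service chooses a depot $f$ and a subtree $S$ containing $f$ and the served requests. It pays $c_f+\ell(S)$, where $c_f\ge0$ and $\ell(S)$ is the total length of $S$.

Let $\mathrm{ALG}_T$ and $\mathrm{OPT}_T$ be the costs of the online algorithm and of the unrestricted offline optimum on the requests arriving in $[0,T]$. The algorithm is not told $T$. It must serve every request, and costs incurred after $T$ count. We write $O(1)$ for a constant that may depend on the instance but not on $T$.

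An assignment of tree vertices to depots is *connected* if, for each depot used, the vertices assigned to it form a subtree containing it.

**Theorem.** Each problem has a deterministic online algorithm that completes every finite input without an end signal and satisfies
$$\mathbb E\,\mathrm{ALG}_T\le C\,\mathbb E\,\mathrm{OPT}_T+O(1)\qquad\text{for all }T\ge0,$$
as follows.

* **(a)** For facility location, $C=18$. The algorithm uses a fixed assignment of locations to facilities.
* **(b)** For online service on trees, $C=20$. The server returns to a fixed home after each tour.
* **(c)** For multi-root aggregation on trees, $C=60$. The algorithm uses one fixed connected assignment. On rational data, its preprocessing takes time polynomial in the binary input length.

In (a) and (c), either the algorithm has cost zero or $\mathbb E\,\mathrm{OPT}_T$ grows linearly. In (b), it grows linearly whenever two vertices at positive distance have positive rates. In these cases of linear growth, $\limsup_{T\to\infty}\mathbb E\,\mathrm{ALG}_T/\mathbb E\,\mathrm{OPT}_T\le C$.

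### 1.2 Previous results and what is new

Mari, Pawłowski, Ren and Sankowski [3] introduced single-root aggregation with Poisson arrivals and reported a constant ratio. They left facility location and online service open. Lu, Ren and Liu [1] proved the theorem above with larger constants, and theirs is the only previous proof I know of. Their companion paper [2] obtains a ratio below 2.113 when each request has a prescribed root path, using a linear program and numerical certificates.

The contribution here is a simpler proof. The following table shows what is replaced.

| Problem | Ratio in [1] | Ratio here | Tools in [1] | Replacement |
|---|---|---|---|---|
| Facility location | 27.249 | 18 | Variable-radius crowding regions, a volume estimate, Poisson tail bounds | Colour each request with a fair coin (Lemma 1) |
| Online service | 24.326 | 20 | A competitive two-site algorithm, a queue potential, auxiliary targets, phase optimization | One recursion and one count of time cells (Lemmas 2 and 3) |
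| Multi-root | 94.415 | 60 | A scheduling LP and its dual, certified phase search, a computer-assisted stretch bound of $313/8$, a second LP and its decomposition | Lemmas 2 and 3 again, and a stretch bound of 6 from one random shift (Lemma 4) |

For a single root, our scheduling constant is worse than those of [1, 2]. The smaller stretch more than compensates for this.

**Borrowed ideas.** From [1] we keep the quadratic facility radii, the centroid home, and the choice of a connected assignment by its smallest certificate. Our period recursion is a discrete variant of their mobile-server recursion. They also thin the requests edge by edge and telescope the waiting charges.

The greedy facility selection is that of Mettu and Plaxton [6]. The colouring is a form of ghost-sample symmetrization [8]. Power-of-two periods are classical in inventory theory [7]. Charging each time cell to a purchase or to waiting appears in [3].

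Cutting a tree at the scale of the nearest terminal below comes from Gupta [5]. Random connected assignments of constant stretch are due to Englert et al. [4], and a retraction by shifted height bands also appears in [9, Lemma 25]. No result from any of these papers is used in the proofs.

### 1.3 Probability facts

We use two standard properties of Poisson processes. First, independent marking splits a Poisson process into independent Poisson processes, and merging independent processes adds their rates. Second, for arrivals $a_i$ of rate $\lambda$ on $[0,T]$ and a function $g\ge0$,
$$\mathbb E\sum_i g(a_i)=\lambda\int_0^Tg(a)\,da.$$
In particular, serving each arrival at the next multiple of $p>0$ gives expected total waiting at most
$$\lceil T/p\rceil\,\lambda p^2/2. \tag{1}$$

An optimal schedule need only act at time $0$ and at arrival times, so it can be chosen as a measurable function of its input. We always fix such a choice. We write $z_+=\max\{z,0\}$.

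## 2. Facility location

### 2.1 The lower bound

The optimum chooses its openings after seeing the requests, so we cannot treat them as fixed when taking expectations. We therefore split the requests at random. The openings chosen for one half are independent of the other half.

**Lemma 1.** Suppose that numbers $\beta_x\ge0$ satisfy, for every facility $f$,
$$\beta_x\le2\bigl(c_f+d(x,f)\bigr)\ \text{ for all }x,\qquad \sum_x\lambda_x\bigl(\beta_x-d(x,f)\bigr)_+^2\le c_f. \tag{2}$$
Then $T\sum_x\lambda_x\beta_x\le4\,\mathbb E\,\mathrm{OPT}_T$.

*Proof.* View requests and openings as points of space–time, with the metric
$$D\bigl((x,a),(y,b)\bigr)=d(x,y)+|a-b|.$$
A request $i$ served by an opening $z$ pays exactly $D(i,z)$ for connection and waiting. Write $\beta_i$ for the value of $\beta$ at its location.

Order each batch of the optimal schedule cyclically, and let $i^+$ be the successor of $i$. Let $J$ be the set of requests that are not alone in their batch. Then
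$$\sum_{i\notin J}\beta_i+\sum_{i\in J}D(i,i^+)\le2\,\mathrm{OPT}_T. \tag{3}$$
For a singleton batch this is the first condition in (2). For a larger batch with opening $z$, sum the inequalities $D(i,i^+)\le D(i,z)+D(i^+,z)$.

Now colour each request red or blue with an independent fair coin. Let $\sigma$ be an optimal schedule for the red requests when all opening costs are halved, chosen as a function of the red requests alone. Let $P$ be its halved opening cost and $Q$ its connection and waiting cost. One candidate for $\sigma$ is the original optimal schedule with the blue requests deleted, so
$$\mathbb E[P+Q]\le\tfrac12\,\mathbb E\,\mathrm{OPT}_T. \tag{4}$$

Suppose that $i$ is blue and $i^+$ is red, and that $\sigma$ serves $i^+$ by the opening $z$. The triangle inequality gives
$$\beta_i-D(i,i^+)\le D(i^+,z)+\bigl(\beta_i-D(i,z)\bigr)_+.$$
Sum over all such $i$. Given the uncoloured input, each $i\in J$ takes part with probability $1/4$. The map $i\mapsto i^+$ is injective, so
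$$\frac14\,\mathbb E\sum_{i\in J}\bigl(\beta_i-D(i,i^+)\bigr)\le\mathbb E\,Q+\mathbb E\sum_{z}\ \sum_{i\text{ blue}}\bigl(\beta_i-D(i,z)\bigr)_+, \tag{5}$$
where $z$ ranges over the openings of $\sigma$.

Condition on the red requests. This fixes $\sigma$, while the blue requests are still Poisson with rates $\lambda_x/2$. For $z=(f,t)$, the inner sum in (5) therefore has conditional expectation at most
$$\sum_x\frac{\lambda_x}2\int_{\mathbb R}\bigl(\beta_x-d(x,f)-|a-t|\bigr)_+da=\frac12\sum_x\lambda_x\bigl(\beta_x-d(x,f)\bigr)_+^2\le\frac{c_f}2.$$
So the right side of (5) is at most $\mathbb E[Q+P]$. By (4),
$$\mathbb E\sum_{i\in J}\bigl(\beta_i-D(i,i^+)\bigr)\le2\,\mathbb E\,\mathrm{OPT}_T.$$
Add the expectation of (3) and use $\mathbb E\sum_i\beta_i=T\sum_x\lambda_x\beta_x$. ∎

### 2.2 Proof of part (a)

**The assignment.** Let $r_f$ be the largest $r\in[0,2c_f]$ such that
$$\sum_x\lambda_x\bigl(r-d(x,f)\bigr)_+^2\le c_f. \tag{6}$$
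Scan the facilities in nondecreasing order of $r_f$. Select $f$ unless an already selected facility is within distance $2r_f$ of it. Assign each location $x$ to a selected facility $g=\pi(x)$ that minimizes $\max\{r_g,d(x,g)\}$, and call this minimum $\alpha_x$.

Every facility $f$ has a selected facility $g$, possibly itself, with $r_g\le r_f$ and $d(f,g)\le2r_f$. Hence
$$\alpha_x\le d(x,f)+2r_f\le3\max\{r_f,d(x,f)\}.$$
Put $\beta_x=\alpha_x/3$. Then $\beta_x\le\max\{2c_f,d(x,f)\}$ and $(\beta_x-d(x,f))_+\le(r_f-d(x,f))_+$. Thus (2) holds, and Lemma 1 gives
$$T\sum_x\lambda_x\alpha_x\le12\,\mathbb E\,\mathrm{OPT}_T. \tag{7}$$

**The schedule.** Let $\mu_g$ be the total rate assigned to $g$. If $c_g\mu_g\le2$, serve each request assigned to $g$ on arrival. Otherwise serve the pending requests assigned to $g$, if there are any, at each multiple of $\sqrt{2c_g/\mu_g}$. This completes every finite input. By (1), each period costs at most $2c_g$ in expected opening and waiting, so
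$$\mathbb E\,\mathrm{ALG}_T\le\Psi T+2\sum_{g\text{ periodic}}c_g,\qquad\text{where}\quad \Psi=\sum_x\lambda_xd(x,\pi(x))+\sum_g\min\bigl\{c_g\mu_g,\sqrt{2c_g\mu_g}\bigr\}.$$

**The comparison.** We claim that every selected $g$ satisfies
$$\min\bigl\{c_g\mu_g,\sqrt{2c_g\mu_g}\bigr\}\le\sum_{x:\,\pi(x)=g}\lambda_x\Bigl(\frac{r_g}2+\bigl(r_g-d(x,g)\bigr)_+\Bigr). \tag{8}$$
If $r_g=2c_g$, this holds because $c_g\mu_g=\mu_gr_g/2$. Otherwise $c_g>0$ and (6) is an equality at $r_g$. Then $r_g>0$ and
$$\sqrt{2c_g\mu_g}\le\frac{\mu_gr_g}2+\frac{c_g}{r_g}\le\frac{\mu_gr_g}2+\sum_x\lambda_x\bigl(r_g-d(x,g)\bigr)_+.$$
Every other selected facility is farther than $2r_g$ from $g$. So every $x$ with $d(x,g)<r_g$ is assigned to $g$, which proves (8).

For $g=\pi(x)$ we have $d(x,g)+(r_g-d(x,g))_+=\alpha_x$ and $r_g\le\alpha_x$. Hence (8) gives $\Psi\le\frac32\sum_x\lambda_x\alpha_x$, and (7) gives
$$\Psi T\le18\,\mathbb E\,\mathrm{OPT}_T.$$
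If $\Psi>0$, the expected optimum grows linearly. If $\Psi=0$, the algorithm pays nothing. ∎

## 3. Clocks on a rooted tree

This section serves both tree problems. Consider a tree with root $h$, in which the edge $e_v$ from $v$ to its parent has weight $w_v\ge0$. Write $v\preceq x$ if $v$ is $x$ or an ancestor of $x$, and say that $x$ is then *below* $e_v$. Put
$$\Lambda_v=\sum_{x:\,v\preceq x}\lambda_x.$$
In this section, $v$ ranges over the non-root vertices with $\Lambda_v>0$.

### 3.1 Periods and the upper bound

If $e_v$ is used at most once per period $p$, and only when needed, its cost per request is at most $w_v/\max\{1,\Lambda_vp\}$ in the long run. We choose each period to be comparable to the sum of these shares along the root path.

Set $p_h=q_h=0$ and proceed downwards. For $v$ with parent $u$, let
$$\varphi_v(p)=q_u+\frac{w_v}{\max\{1,\Lambda_vp\}}.$$
Let $p_v$ be the largest $p\in\{0\}\cup\{2^k:k\in\mathbb Z\}$ with $p\le\varphi_v(p)$, and put
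$$q_v=\varphi_v(p_v),\qquad\tau_v=\max\{p_v,1/\Lambda_v\}.$$
Then
$$p_u\le p_v\le q_v\le4p_v. \tag{9}$$
The middle inequality holds by definition. The first holds because $p_u\le q_u\le\varphi_v(p_u)$. For the last, if $p_v>0$, maximality gives $2p_v>\varphi_v(2p_v)\ge q_v/2$. If $p_v=0$, then $\varphi_v(2^k)<2^k$ for all $k$, and letting $k\to-\infty$ gives $q_v=0$.

Unrolling the recursion and exchanging sums gives
$$q_x=\sum_{v\preceq x}\frac{w_v}{\Lambda_v\tau_v},\qquad B:=\sum_x\lambda_xq_x=\sum_v\frac{w_v}{\tau_v}. \tag{10}$$

**The clock policy.** A request at $x$ is *due* at the first multiple of $p_x$ at or after its arrival, or on arrival if $p_x=0$. Whenever requests are due, serve them and pay the weight of the union of their root paths. This completes every finite input without an end signal.

**Lemma 2.** The clock policy has expected cost at most $\frac32BT+O(1)$.

*Proof.* The edge $e_v$ is used at most once per request below it, hence at most $\Lambda_vT$ times in expectation. If $p_v>0$, then by (9) all periods below $e_v$ are multiples of $p_v$. In that case the edge is used only at multiples of $p_v$, up to time $T+\max_xp_x$. Taking the better of the two bounds, its expected number of uses is at most $T/\tau_v+O(1)$. By (10), the edges cost at most $BT+O(1)$ in expectation.

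By (1) and $p_x\le q_x$, the expected waiting is at most $BT/2+O(1)$. ∎

### 3.2 The lower bound

A *plan* for an input gives each request a service time no earlier than its arrival, and lists finitely many times at which each edge is *used*. It must satisfy one condition:

> (∗) If two requests on opposite sides of an edge are served at times $t\le t'$, then the edge is used at some time in $[t,t']$.

Let $U$ be the total weight of all uses, counted with multiplicity, and let $W$ be the total waiting.

**Lemma 3.** Let $L=\sum_x\lambda_x$, and suppose that $\Lambda_v\le L/2$ for every non-root $v$. Every plan, even one chosen with knowledge of the whole input, satisfies
$$\tfrac32BT\le10\,\mathbb E\,U+20\,\mathbb E\,W+5\sum_vw_v.$$

*Proof.* After the plan has been chosen, mark the requests independently for each $v$. A request below $e_v$ is *$v$-marked* with probability $1/(\Lambda_v\tau_v)$. Any other request is $v$-marked with probability $1/((L-\Lambda_v)\tau_v)$. Both numbers are at most $1$, because $L-\Lambda_v\ge\Lambda_v\ge1/\tau_v$. The $v$-marked requests on the two sides of $e_v$ form independent Poisson processes, each of rate $1/\tau_v$.

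*Counting cells.* Cut $[0,\infty)$ into half-open cells of length $3\tau_v$. Call a cell *good* if a $v$-marked request arrives in it on each side of $e_v$. A cell inside $[0,T]$ is good with probability $(1-e^{-3})^2>0.95^2>0.9$. So the number $G_v$ of good cells satisfies
$$\mathbb E\,G_v\ge0.3\,T/\tau_v-1.$$

Let $N_v$ be the number of uses of $e_v$. Let $Y_v$ be the number of $v$-marked requests that wait longer than $3\tau_v$. If a good cell contains no request counted by $Y_v$, then requests on both sides are served within that cell and the next. By (∗), the edge is used in one of these two cells. Each use accounts for at most two good cells, so $G_v\le2N_v+Y_v$. Multiplying by $w_v$ and summing gives
$$0.3\,BT-\sum_vw_v\le2\,\mathbb E\,U+\mathbb E\sum_vw_vY_v. \tag{11}$$

*Charging the waiting.* Fix the input, and consider a request at $x$ that waits for time $\delta$. It can be counted by $Y_v$ only for $v$ in the set $A=\{v:3\tau_v<\delta\}$. For every vertex $y$,
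$$\sum_{v\in A,\ v\preceq y}\frac{w_v}{\Lambda_v\tau_v}\le\frac43\delta. \tag{12}$$
Indeed, if the sum is nonempty and $v^*$ is its deepest index, then (10) and (9) bound it by $q_{v^*}\le4p_{v^*}\le4\tau_{v^*}<4\delta/3$.

Now take the expectation, over the marks, of this request's contribution to $\sum_vw_vY_v$. By (12) with $y=x$, the vertices $v\preceq x$ contribute at most $4\delta/3$. Since $L-\Lambda_v\ge L/2$, the other vertices contribute at most
$$\frac2L\sum_{v\in A}\frac{w_v}{\tau_v}=\frac2L\sum_y\lambda_y\sum_{v\in A,\ v\preceq y}\frac{w_v}{\Lambda_v\tau_v}\le\frac83\delta.$$
The total is at most $4\delta$, so $\mathbb E\sum_vw_vY_v\le4\,\mathbb E\,W$. Substitute this in (11) and multiply by $5$. ∎

### 3.3 Proof of part (b)

Choose a home $h$ whose removal leaves no component with more than half the total rate. To find one, start anywhere and step into a component with more than half the rate while one exists. The side just left has less than half, so this walk never turns back and must stop.

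Root the tree at $h$, and let $w_v$ be twice the length of $e_v$. The server moves to $h$ at time $0$ and then follows the clock policy. It traverses each union of root paths by a depth-first tour, whose length is the weight of that union. Requests met before they are due only wait less. By Lemma 2,
$$\mathbb E\,\mathrm{ALG}_T\le\tfrac32BT+O(1).$$

The optimal trajectory is a plan whose uses are its edge crossings, wherever it starts or ends. For this plan, $U$ is twice the distance travelled, so $10U+20W=20\,\mathrm{OPT}_T$. By Lemma 3,
$$\tfrac32BT\le20\,\mathbb E\,\mathrm{OPT}_T+O(1).$$

If two positive-rate vertices are at positive distance, some edge between them has $w_v>0$ and $\Lambda_v>0$. Then $B>0$ and the expected optimum grows linearly. ∎

## 4. Multi-root aggregation

A connected assignment $\pi$ defines a rooted tree $\mathcal T_\pi$. Keep the edges inside each region, with their lengths as weights. Add a new root $h$, joined to each used depot $f$ by an edge of weight $c_f$.

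The regions are disjoint. So a union of root paths in $\mathcal T_\pi$ is a set of simultaneous services of the same total cost, one for each depot involved. The clock policy on $\mathcal T_\pi$ is therefore a valid multi-root algorithm. It remains to choose $\pi$.

### 4.1 Connected regions from one random shift

Hang the original $n$-vertex tree from an arbitrary vertex $o$. In this subsection, parents and descendants refer to this orientation, and $\ell_v$ is the length of the edge from $v$ to its parent. Let
$$s_v=\min\{c_f+d(v,f):\ f\in F\text{ is }v\text{ or a descendant of }v\},$$
with $s_v=\infty$ if there is no such depot. When $s_v$ is finite, let $f(v)$ be the minimizer, with ties broken by a fixed order on $F$. Then
$$f(y)=f(v)\quad\text{for every }y\text{ on the path from }v\text{ to }f(v). \tag{13}$$
Indeed, the candidates for $y$ include $f(v)$, and each of them costs exactly $d(v,y)$ more from $v$ than from $y$.

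For $v\ne o$, put
$$\gamma_v=\min\{1,\,2\ell_v/s_v\},$$
read as $1$ if $s_v=0$ and as $0$ if $s_v=\infty$. Let $H_o=0$ and $H_v=H_{\mathrm{parent}(v)}+\gamma_v$.

Given a shift $\theta\in[0,1)$, call $v$ a *head* if $v=o$ or
$$\lfloor H_v+\theta\rfloor>\lfloor H_{\mathrm{parent}(v)}+\theta\rfloor.$$
Every head $v$ has $s_v<\infty$. Let $\hat x$ be the first head on the path from $x$ up to $o$, possibly $x$ itself, and define
$$\pi_\theta(x)=f(\hat x).$$
As a function of $\theta$, the set of heads is a right-continuous step function. It can change only at the points $-H_v\bmod1$, which include $0$. These at most $n$ shifts therefore give every assignment $\pi_\theta$.

**Lemma 4.** Every $\pi_\theta$ is connected. Moreover, let $S$ be a subtree of the original tree containing a depot $f$. For uniformly random $\theta$, the union of the root paths in $\mathcal T_{\pi_\theta}$ of the vertices of $S$ has expected weight at most $6\,(c_f+\ell(S))$.

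*Proof.* Every vertex $y$ on the path from $x$ up to $\hat x$ has $\hat y=\hat x$. If $y$ is on the path from $\hat x$ down to $f(\hat x)$, then so is $\hat y$, and (13) gives $\pi_\theta(y)=f(\hat x)$. So $x$ is joined to its depot by vertices all assigned to that depot. This proves connectedness.

Put $K=c_f+\ell(S)$, and let $u$ be the highest vertex of $S$. Since $f\in S$, we have $s_u\le K$. For $x\in S$, the head $\hat x$ is either $\hat u$ or a head in $S\setminus\{u\}$. Thus every vertex of $S$ reaches its depot using $S$, the path from $u$ to $\hat u$, and the paths from these heads to their depots. Including activations, the weight to be bounded is at most
$$\ell(S)+\bigl(d(u,\hat u)+s_{\hat u}\bigr)+\sum_{\text{heads }v\in S\setminus\{u\}}s_v. \tag{14}$$

A vertex $v\in S\setminus\{u\}$ is a head with probability $\gamma_v$, and its parent edge lies in $S$. Whenever $\gamma_v>0$, we have $\gamma_vs_v\le2\ell_v$. So the last sum in (14) has expectation at most $2\ell(S)$.

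For the middle term, put $\delta=d(u,\hat u)$. Every $v$ on the path from $u$ to $\hat u$ has $s_v\le s_u+\delta$. The only head on this path is $\hat u$, so $H_u-H_{\hat u}<1$. In particular, each $v\ne\hat u$ on the path has $\gamma_v<1$, and hence
$$2\ell_v=\gamma_vs_v\le\gamma_v(s_u+\delta).$$
Summing along the path gives $2\delta\le s_u+\delta$, that is, $\delta\le s_u$. So the middle term is at most $2\delta+s_u\le3K$.

Altogether, (14) has expectation at most $3\ell(S)+3K\le6K$. ∎

### 4.2 Proof of part (c)

**The algorithm.** For each of the at most $n$ assignments $\pi_\theta$, compute the value $B_\theta$ given by (10) on $\mathcal T_{\pi_\theta}$. Choose an assignment with the smallest value $B^*$ and run its clock policy. By Lemma 2,
$$\mathbb E\,\mathrm{ALG}_T\le\tfrac32B^*T+O(1).$$

**The comparison.** Fix $\theta$. For the analysis only, add at the new root $h$ an independent Poisson stream of dummy requests, with rate equal to the total real rate. This changes neither the periods nor $B_\theta$, and it makes the rate hypothesis of Lemma 3 hold.

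Form a plan on $\mathcal T_{\pi_\theta}$ as follows. Serve the dummy requests on arrival. For each service $(f,S)$ of the multi-root optimum, serve the same requests at the same time, and use the union of the root paths of the vertices of $S$.

Of two requests on opposite sides of an edge, one is below the edge, and the edge is used when that request is served. So (∗) holds. The plan's waiting $W$ equals that of the optimum. By Lemma 4, its weight $U_\theta$, averaged over $\theta$, is at most six times the optimum's spatial cost.

Apply Lemma 3 for each $\theta$ and average over $\theta$:
$$\tfrac32B^*T\le60\,\mathbb E[\text{spatial cost of the optimum}]+20\,\mathbb E\,W+O(1)\le60\,\mathbb E\,\mathrm{OPT}_T+O(1).$$
If $B^*>0$, the expected optimum grows linearly. If $B^*=0$, every request is served on arrival along a path of weight zero.

**Running time.** Suppose that the data are rational. The finite values $s_v$ and the numbers $\gamma_v$, $H_v$ and $\Lambda_v$ have polynomial bit length and are computed directly.

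Consider one candidate tree, with total real rate $L$ and least positive weight $w_{\min}$. If it has no positive weight, all periods are zero. Otherwise, along a root path, the periods are zero until the first edge $e_v$ of positive weight. At that edge, every $p\le\min\{w_v,1/\Lambda_v\}$ satisfies $p\le\varphi_v(p)$. By (9) and (10), every nonzero period therefore lies between $\frac12\min\{w_{\min},1/L\}$ and the total weight of the tree. So only polynomially many powers of two need to be tested at each vertex.

Each $q_x$ is a sum of at most $n$ terms $w_v/\max\{1,\Lambda_vp_v\}$, each of polynomial bit length. Thus all periods and all values $B_\theta$ are computed exactly in deterministic polynomial time. ∎

## References

1. T. Lu, R. Ren and S. Liu. *Online Network Design with Additive Delays and Poisson Arrivals.* arXiv preprint, November 2026.
2. T. Lu, R. Ren and S. Liu. *Stochastic Aggregation with Prescribed Resources and Additive Delay.* arXiv:2611.13757, 2026.
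3. M. Mari, M. Pawłowski, R. Ren and P. Sankowski. *Online multi-level aggregation with delays and stochastic arrivals.* ISAAC 2024, 49:1–49:20. arXiv:2404.09711.
4. M. Englert, A. Gupta, R. Krauthgamer, H. Räcke, I. Talgam-Cohen and K. Talwar. *Vertex sparsifiers: New results from old techniques.* SIAM J. Comput. 43(4):1239–1262, 2014.
5. A. Gupta. *Steiner points in tree metrics don't (really) help.* SODA 2001, 220–227.
6. R. R. Mettu and C. G. Plaxton. *The online median problem.* SIAM J. Comput. 32(3):816–832, 2003.
7. R. Roundy. *98%-effective integer-ratio lot-sizing for one-warehouse multi-retailer systems.* Management Science 31(11):1416–1430, 1985.
8. V. N. Vapnik and A. Ya. Chervonenkis. *On the uniform convergence of relative frequencies of events to their probabilities.* Theory Probab. Appl. 16(2):264–280, 1971.
9. *Finding and Certifying Weighted Minimum Cuts with Cut Queries.* arXiv:2611.03107, 2026.
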